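\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\WG}{\mathsf{G}}
\newcommand{\WL}{\mathsf{L}}
\newcommand{\WX}{\mathsf{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newenvironment{Proof}{\noindent\emph{Proof.}}{\hspace*{\fill}$\square$\medskip}

\begin{document}

\title{A connected, countable dense homogeneous Polish space\\
need not be locally connected}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a connected Polish space that is countable dense homogeneous
but not locally connected.
A separable space is called countable dense homogeneous
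if any two of its countable dense subsets are matched by a homeomorphism
of the space.
Fitzpatrick showed in 1972 that no locally compact example exists,
and Fitzpatrick and Zhou asked in 1990 whether completeness
is enough to exclude one.
Our example is a one-dimensional abelian topological group
in which every connected compact set has at most one point.
\end{abstract}


\section{Introduction}

Countable dense homogeneity abstracts the theorems of Cantor and Brouwer
that all countable dense subsets of $\IR^n$ are positioned in the same way.
A separable space $X$ is \emph{countable dense homogeneous} (CDH)
if for all countable dense $D,D'\subseteq X$ there is a homeomorphism $h$
of $X$ with $h[D]=D'$ \cite{Ben}.
The standard examples are the strongly locally homogeneous Polish spaces
\cite{ACvM}, among them the Euclidean manifolds, the Hilbert cube
and the Menger curve.

For connected spaces the property has strong local consequences.
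Fitzpatrick \cite{Fit} proved that a connected, locally compact CDH metric
space is locally connected.
In \emph{Open Problems in Topology}, Fitzpatrick and Zhou \cite{FZ} asked
whether every connected Polish CDH space is locally connected;
see also the survey \cite{HvM}.
The strongest partial answer known to us is due to van Mill \cite{vM}.
He proved that a non-meagre connected CDH space is locally connected
provided that some point has a non-trivial quasi-component in each
of its open neighbourhoods, and he deduced a positive answer
for rimcompact spaces.
A counterexample must therefore be connected as a whole
and yet badly disconnected near every point.
Complete Erd\H{o}s space is CDH and has the required local behaviour
\cite{KOT}, but it is not connected.

In this paper we answer the question in the negative.
We define an abelian Polish group $\WG$ that is connected and CDH,
although it has a totally separated\footnote{A space is
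  \emph{totally separated} if any two of its points are separated
  by a clopen set.}
neighbourhood of zero.
No set-theoretic hypothesis is used.
The group has dimension one, so the answer is negative even for
$G_\delta$-subsets of $\IR^3$.

The starting point is the space used by Schr\"oder \cite{Sch} to show that
$\IN^{\IN^\IN}$ fails Normann's condition.
It consists of summable sequences whose $k$-th term lies on a grid
of mesh $2^{-k}$.
The terms are discrete data, but an argument going back to Erd\H{o}s \cite{Erd}
shows that no clopen set can keep their sum from moving.
Related groups of convergent sequences on grids were studied by
Higasikawa \cite{Hig}.
We place one copy of Schr\"oder's space at every node of an infinitely
branching forest.
The copy at a node lets us correct the coordinate of that node without leaving
a given clopen set, at the price of disturbing its descendants.
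Repeating this pushes the disturbance to infinity and yields connectedness.
The grids also allow us to build many continuous self-maps of $\WG$.
From these we obtain homeomorphisms by composing shears, as Rosay and Rudin
\cite{RR} did for dense subsets of $\mathbb{C}^n$.

Section~\ref{sec:def} introduces $\WG$ and shows that it is connected
but not locally connected.
Section~\ref{sec:interpolation} extends maps from finite subsets of $\WG$
to the whole group.
Section~\ref{sec:main} derives countable dense homogeneity from this,
and Section~\ref{sec:dim} computes the dimension.


\section{Definition of the Polish group $\WG$}
\label{sec:def}

Let $\IN=\{0,1,\dotsc\}$, and let $T$ be the set of non-empty finite sequences
of natural numbers.
We call its elements \emph{nodes}, write concatenation by juxtaposition,
and denote the length of $s$ by $|s|$.
For nodes $r,s$ we write $r\preceq s$ if $r$ is an initial segment of $s$.
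``Almost all'' means ``all but finitely many''.
Each node gets a mesh and a grid:
\[
 m(s):=1 \ \text{ if } |s|=1, \qquad
 m(sk):=2^{-k} \ \text{ for } s\in T,\ k\in\IN, \qquad
 M_s:=m(s)\,\IZ .
\]
For $x\in\IR^T$ the number
\[
 \delta_s(x):=\dist\big(x(s),M_s\big)/m(s)\ \in\ [0,\tfrac12]
\]
measures how far $x$ is off the grid at $s$.
It is symmetric and subadditive in $x$, and it does not change
if an element of $M_s$ is added to $x(s)$.

Let $\WG$ be the additive group of all $x\in\IR^T$ satisfying:
\begin{itemize}
\item[(G1)] For every $s\in T$ we have $\lim_{k\to\infty}x(sk)=x(s)$.
\item[(G2)] For every $\varepsilon>0$ we have $\delta_s(x)\le\varepsilon$
  for almost all $s\in T$.
\end{itemize}
We fix positive numbers $\alpha_s$ with $\sum_{s\in T}\alpha_s=1$ and put
\begin{align*}
 \delta(x)&:=\sup_{s\in T}\delta_s(x),\\
 p_s(x)&:=\sup\big\{|x(r)| : r\preceq s \text{ or } r=sk
          \text{ for some } k\in\IN\big\},\\
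 \|x\|&:=\delta(x)+\sum_{s\in T}\alpha_s\min\{1,p_s(x)\}.
\end{align*}
The group $\WG$ carries the invariant metric $\|x-y\|$.
Thus $x_n\to0$ means that $\delta(x_n)\to0$ and that $p_s(x_n)\to0$
for each $s$.
We write $\mathsf{c}$ for the Banach space of convergent real sequences.

\begin{Lemma}\label{l:Polish}
 The group $\WG$ is separable, its metric is complete,
 and it is topologically isomorphic to $\WG\times\WG$.
\end{Lemma}

\begin{Proof}
 By (G1) we have $|x(r)|\le\sup_k|x(rk)|$ for every node $r$.
 Hence the sequences $(x(sk))_k$ for $s\in T$, together with the family
 $(x(s)/m(s)+\IZ)_{s\in T}$, embed $\WG$ into the separable metrisable group
 $\mathsf{c}^T\times c_0(T,\IR/\IZ)$.
 A Cauchy sequence in $\WG$ converges pointwise on $T$.
 It also converges with respect to $\delta$ and each $p_s$,
 so its limit inherits (G1) and (G2).
 Finally, $T$ is the disjoint union of infinitely many trees,
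 one for each first entry, and they all carry the same grids.
 Sorting them by the parity of the first entry gives $\WG\cong\WG\times\WG$.
\end{Proof}

On the open neighbourhood $O:=\{x\in\WG:\delta(x)<\frac12\}$ of zero,
every coordinate $x(s)$ has a unique nearest point $\rho_s(x)$ in $M_s$.

\begin{Lemma}\label{l:local}
 The set $O$ is totally separated.
 Every connected compact subset of $\WG$ has at most one point.
\end{Lemma}

\begin{Proof}
 Each $\rho_s$ is locally constant on $O$.
 From $|\rho_{sk}(x)-x(sk)|\le2^{-k-1}$ and (G1) we get
 $x(s)=\lim_k\rho_{sk}(x)$.
 So the functions $\rho_s$ separate the points of $O$.
 A non-degenerate continuum has non-degenerate subcontinua
 of arbitrarily small diameter.
 In $\WG$, a translate of one of these would lie in $O$, which is impossible.
\end{Proof}

To prove that $\WG$ is nevertheless connected, we use the closed subgroup
\[
 \WL:=\big\{y\in\ell_1 : y(k)\in2^{-k}\IZ \text{ for all } k\in\IN\big\}
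\]
of $\ell_1$.
Schr\"oder's space is the part of $\WL$ with all terms in $[0,1]$,
and the next lemma is a variant of \cite[Lemma~2.2]{Sch}.

\begin{Lemma}\label{l:Erdos}
 Let $V$ be a clopen subset of $\WL$ with $0\in V$, and let $t\in\IR$.
 Then some $y\in V$ satisfies $\sum_k y(k)=t$.
\end{Lemma}

\begin{Proof}
 Replacing $V$ by $-V$ if necessary, we may assume $t\ge0$.
 Recursively let $y(k)$ be the largest $b\ge0$ in $2^{-k}\IZ$ such that
 \[
  y(0)+\dots+y(k-1)+b\le t
  \quad\text{and}\quad
  (y(0),\dotsc,y(k-1),b,0,0,\dotsc)\in V .
 \]
 The choice $b=0$ is always admissible.
 The resulting sequence $y$ belongs to $\WL$ and has sum at most $t$.
 It is the limit of its truncations, so it lies in the closed set $V$.
 The points $(y(0),\dotsc,y(k-1),y(k)+2^{-k},0,0,\dotsc)$ converge
 to $y$ as well, so they lie in the open set $V$ for large $k$.
 If $y$ had sum less than $t$, then for large $k$ these points would have sum
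 at most $t$, contrary to the maximality of $y(k)$.
\end{Proof}

We transport this statement to an arbitrary node of $T$.

\begin{Lemma}\label{l:node}
 Let $U\subseteq\WG$ be clopen, $x\in U$, $s\in T$ and $t\in\IR$.
 Then there is $z\in\WG$ with $x+z\in U$ and $z(s)=t$ such that
 $z(r)\in M_r$ for all $r\ne s$, and $z(r)=0$ unless $s\preceq r$.
\end{Lemma}

\begin{Proof}
 Let $\chi_k$ be the characteristic function of the set of all nodes $su$,
 where $u$ is a possibly empty sequence all of whose entries are at least $k$.
 Each $\chi_k$ satisfies (G1).
 For $y\in\WL$ put $J(y):=\sum_k y(k)\chi_k$.
 The series converges uniformly on $T$, so $J(y)$ satisfies (G1).
 Its value at $s$ is $\sum_k y(k)$, and it vanishes at all nodes
 that do not extend $s$.
 If $u$ is non-empty with last entry $i$, then $J(y)(su)$ is a sum of terms
 $y(k)$ with $k\le i$, so it lies in $2^{-i}\IZ=M_{su}$.
 Hence $J(y)\in\WG$.

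 The homomorphism $J\colon\WL\to\WG$ is continuous, because
 $p_r(J(y))\le\|y\|_1$ for all $r$ and $\delta(J(y))\le\|y\|_1/m(s)$.
 Apply Lemma~\ref{l:Erdos} to the clopen set $\{y\in\WL:x+J(y)\in U\}$,
 and take $z:=J(y)$.
\end{Proof}

\begin{Proposition}\label{p:connected}
 The group $\WG$ is connected, has no isolated points,
 and is not locally connected.
\end{Proposition}

\begin{Proof}
 We show that every non-empty clopen set $U$ contains $0$.
 For $n\ge1$ let
 \[
  H_n:=\{x\in\WG : x(s)=0 \text{ whenever } |s|<n\},
 \]
 and pick $x_1\in U\subseteq H_1$.
 We construct $x_n\in U\cap H_n$ such that
 $\delta_r(x_{n+1})\le\delta_r(x_n)$ for all $n$ and $r$.

 Suppose that $x:=x_n$ is given.
 For a finite set $F$ of nodes of length $n$, let $x^F$ agree with $x$
 at all nodes extending a member of $F$ and vanish elsewhere.
 Then $x^F\in H_n$.
 We claim that $x^F\to x$ as $F$ exhausts the nodes of length $n$.
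 Indeed, $\delta(x-x^F)\to0$ by (G2).
 For $|s|\ne n-1$, the number $p_s(x-x^F)$ is eventually zero.
 For $|s|=n-1$ it equals $\sup\{|x(sk)|:sk\notin F\}$,
 and this tends to zero because $\lim_k x(sk)=x(s)=0$.

 Since $U$ is open, we can fix $F$ with $x^F\in U$.
 Starting from $x^F$, we apply Lemma~\ref{l:node} to the nodes $s\in F$
 one after another, with $t=-x(s)$.
 Each step stays in $U$, sets the coordinate at $s$ to zero,
 and otherwise only adds grid points at proper extensions of $s$.
 The outcome is the required point $x_{n+1}\in U\cap H_{n+1}$.

 Now $p_s(x_n)=0$ for $n\ge|s|+2$, and
 $\delta(x_n)\le\sup_{|r|\ge n}\delta_r(x_1)$, which tends to zero by (G2).
 So $x_n\to0$, and $0\in U$ because $U$ is closed.
 Thus $\WG$ is connected.
 It contains the constant function $1$, so it is not a singleton
 and has no isolated points.
 By Lemma~\ref{l:local}, the set $O$ contains no connected neighbourhood of $0$.
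\end{Proof}


\section{Extending maps from finite subsets of $\WG$}
\label{sec:interpolation}

A continuous map $\WG\to\WG$ with values in $O$ is constant,
by Lemma~\ref{l:local} and Proposition~\ref{p:connected}.
So there is no hope of finding non-constant maps that are uniformly small.
We will instead make them small on a prescribed large subset.

\subsection{Thin sets and tame maps}

We call $B\subseteq\WG$ \emph{thin} if there are a number $\theta<\frac14$
and a finite set $F\subseteq T$ such that $\delta_s(x)\le\theta$
for all $x\in B$ and $s\notin F$.
Finite sets are thin, and so are finite unions of thin sets.
Choose finite sets $F_0\subseteq F_1\subseteq\dotsb$ with union $T$.
By (G2), the thin open sets
\begin{equation}\label{eq:Bn}
 B_n:=\Big\{x\in\WG:\sup_{s\notin F_n}\delta_s(x)<\tfrac18\Big\}
\end{equation}
form an increasing cover of $\WG$.

We call $f\colon\WG\to\WG$ \emph{tame} if the following hold
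for every thin set $B$:
\begin{itemize}
\item[(T1)] The restriction of $f$ to $B$ is uniformly continuous.
\item[(T2)] For every $\varepsilon>0$, almost all $w\in T$ satisfy
  $\delta_w(f(x))\le\varepsilon$ for all $x\in B$.
\end{itemize}
A tame map is continuous, since the sets $B_n$ are open.
If $f$ is tame, then so is $-f$.

For the rest of this section we fix a non-empty finite set $A\subseteq\WG$,
elements $v_a\in\WG$ for $a\in A$, and a thin set $B$.
We look for a tame map that sends $a$ to $v_a$ and is small on $B$
when the $v_a$ are small.
Each of its coordinates will depend on a fixed finite number
of coordinates of the argument.

\subsection{Choice of the input coordinates}

Choose $d\ge1$ and nodes $s_1,\dotsc,s_d$ such that
$a\mapsto(a(s_1),\dotsc,a(s_d))$ is injective on $A$.
For $x\in\WG$ and a possibly empty finite sequence $u$ put
\[
 x\langle u\rangle:=\big(x(s_1u),\dotsc,x(s_du)\big)\in\IR^d .
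\]
We give $\IR^d$ the maximum norm.
An \emph{$l$-plateau} is a closed cube $P_{l,j}$ with centre
$j\in2^{-l}\IZ^d$ and radius $2^{-l}/4$.
If $\delta_{s_iul}(x)\le\frac14$ for $i=1,\dotsc,d$,
then $x\langle ul\rangle$ lies in an $l$-plateau.

Let $F\subseteq T$ be a finite set such that $\delta_s(x)\le\frac14$
for all $x\in A\cup B$ and $s\notin F$.
We define a map $\iota$ on finite sequences by recursion, keeping the vectors
$a\langle\iota(w)\rangle$, $a\in A$, pairwise distinct for each $w$.
Put $\iota(\emptyset):=\emptyset$, and suppose that $u=\iota(w)$ is defined.
By (G1) there is $N_w\in\IN$ such that, for all $l\ge N_w$,
none of the nodes $s_iul$ belongs to $F$ and the vectors
$a\langle ul\rangle$ have mutual distances greater than $2^{-l}$.
Let $\iota(wk)$ be $u$ followed by the entry $N_w+k$.

For $w\in T$, write $x[w]:=x\langle\iota(w)\rangle$
and let $l(w)$ be the last entry of $\iota(w)$.

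\begin{Lemma}\label{l:inputs}\quad
\begin{itemize}
\item[(a)] For $x\in\WG$ and $w\in T$ we have $x[wk]\to x[w]$ and
  $l(wk)\to\infty$ as $k\to\infty$.
\item[(b)] For $x\in A\cup B$ and $w\in T$, the vector $x[w]$ lies in an
  $l(w)$-plateau. Distinct points of $A$ give distinct plateaus.
\item[(c)] If $B'$ is thin, then for almost all $w\in T$ each vector $x[w]$
  with $x\in B'$ lies in an $l(w)$-plateau.
\end{itemize}
\end{Lemma}

\begin{Proof}
 Part (a) follows from (G1) and $l(wk)=N_w+k$.
 Part (b) holds by the choice of the numbers $N_w$.
 For (c), note that $\iota$ is injective.
 So only finitely many $w$ have some node $s_i\iota(w)$
 in a given finite subset of $T$.
\end{Proof}

\subsection{Construction of the coordinate functions}

Let $\lambda\colon\IR\to[0,1]$ be the even continuous function that equals $1$
on $[0,\frac14]$, is affine on $[\frac14,\frac34]$, and vanishes
on $[\frac34,\infty)$.
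For fixed $l$, the functions
\[
 \lambda_{l,j}(t):=\prod_{i=1}^d\lambda\big(2^l(t_i-j_i)\big),
 \qquad j\in2^{-l}\IZ^d,
\]
form a locally finite partition of unity on $\IR^d$.
The function $\lambda_{l,j}$ equals $1$ on $P_{l,j}$
and vanishes at distance $2^{-l}$ or more from $j$.

We define functions $\psi_w\colon\IR^d\to\IR$ by recursion,
starting from $\psi_\emptyset:=0$.
For $w\in T$, let $w^-$ be $w$ without its last entry, and put
$\psi_w:=\sum_j c_{w,j}\,\lambda_{l(w),j}$, where
\[
 c_{w,j}:=\begin{cases}
  v_a(w) & \text{if $a\in A$ and $a[w]\in P_{l(w),j}$,}\\
  \text{$\psi_{w^-}(j)$ rounded towards $0$ into $M_w$}
         & \text{if there is no such $a$.}
 \end{cases}
\]
This is unambiguous by Lemma~\ref{l:inputs}(b).

\begin{Lemma}\label{l:psi}
 Let $w\in T$.
\begin{itemize}
\item[(a)] The function $\psi_w$ is continuous and has compact support.
\item[(b)] We have $\psi_w(a[w])=v_a(w)$ for all $a\in A$.
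\item[(c)] We have $|\psi_w|\le\max\{|v_a(r)|:a\in A,\ r\preceq w\}$.
\item[(d)] On every $l(w)$-plateau, $\psi_w$ has a constant value in
  $M_w\cup\{v_a(w):a\in A\}$.
\item[(e)] The functions $\psi_{wk}$ converge uniformly to $\psi_w$
  as $k\to\infty$.
\end{itemize}
\end{Lemma}

\begin{Proof}
 If $\psi_{w^-}$ has compact support, then almost all $c_{w,j}$ vanish.
 This gives (a) by induction.
 Parts (b) and (d) hold because $\psi_w=c_{w,j}$ on $P_{l(w),j}$.
 Part (c) follows by induction, since rounding towards $0$
 does not increase absolute values.

 For (e), put $\gamma_k:=\sup_j|c_{wk,j}-\psi_w(j)|$.
 A coefficient obtained by rounding contributes at most $m(wk)=2^{-k}$.
 The other coefficients belong to the centres $j_{a,k}$ of the plateaus
 containing the vectors $a[wk]$.
 By Lemma~\ref{l:inputs}(a) we have $j_{a,k}\to a[w]$,
 so $\psi_w(j_{a,k})\to v_a(w)$ by (a) and (b).
 The corresponding coefficients $v_a(wk)$ also tend to $v_a(w)$, by (G1).
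 Hence $\gamma_k\to0$.

 Each value $\psi_{wk}(t)$ is a convex combination of coefficients
 $c_{wk,j}$ with $|j-t|<2^{-l(wk)}$.
 Therefore
 \[
  |\psi_{wk}(t)-\psi_w(t)|\le\gamma_k+\omega\big(2^{-l(wk)}\big),
 \]
 where $\omega$ is the modulus of continuity of $\psi_w$.
 By (a), the function $\psi_w$ is uniformly continuous,
 so the right-hand side tends to zero.
\end{Proof}

\subsection{Assembling the extension}

\begin{Proposition}\label{p:interpolation}
 Let $A\subseteq\WG$ be finite and non-empty, let $v_a\in\WG$ for $a\in A$,
 and let $B\subseteq\WG$ be thin.
 Then there is a tame map $f\colon\WG\to\WG$ such that $f(a)=v_a$
 for all $a\in A$ and
 \[
  \|f(x)\|\le\sum_{a\in A}\|v_a\| \qquad\text{for all } x\in B .
 \]
\end{Proposition}

\begin{Proof}
 Define $f(x)(w):=\psi_w(x[w])$.
 By Lemma~\ref{l:psi}(b) we have $f(a)=v_a$.
 By Lemmas~\ref{l:inputs}(a) and~\ref{l:psi}(a),(e),
 every $f(x)$ satisfies (G1).
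 Lemma~\ref{l:psi}(d) shows that
 \begin{equation}\label{eq:error}
  \delta_w(f(x))\le\max_{a\in A}\delta_w(v_a)
  \quad\text{whenever $x[w]$ lies in an $l(w)$-plateau.}
 \end{equation}
 Together with Lemma~\ref{l:inputs}(c) and (G2) for the $v_a$,
 this gives (T2).
 Applied to singletons, it also shows that $f(x)$ satisfies (G2).
 Thus $f$ maps into $\WG$.

 To verify (T1), first fix $s\in T$ and consider the nodes $w$
 with $w\preceq s$ or $w=sk$ for some $k$.
 By Lemma~\ref{l:psi}(a),(e), the corresponding functions $\psi_w$
 are uniformly equicontinuous.
 For all these $w$ we have
 \[
  \big|x[w]-x'[w]\big|\le\max_{1\le i\le d}p_{s_i\iota(s)}(x-x') .
 \]
 So $p_s(f(x)-f(x'))$ tends to zero uniformly as $\|x-x'\|\to0$.
 Now let $B'$ be thin and $\varepsilon>0$.
 By (T2), almost all $w$ satisfy $\delta_w(f(x)-f(x'))\le2\varepsilon$
 for all $x,x'\in B'$.
 For the finitely many remaining nodes we use $\delta_w\le p_w/m(w)$.
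 This proves (T1).

 Finally, Lemma~\ref{l:psi}(c) gives $p_s(f(x))\le\max_a p_s(v_a)$
 for all $s$ and $x$.
 For $x\in B$, Lemma~\ref{l:inputs}(b) and \eqref{eq:error} give
 $\delta(f(x))\le\max_a\delta(v_a)$.
 The bound on $\|f(x)\|$ follows.
\end{Proof}


\section{The main result}
\label{sec:main}

By Lemma~\ref{l:Polish} we may work with $\WX:=\WG\times\WG$
in place of $\WG$.
We give $\WX$ the complete metric
$d((x,y),(x',y')):=\|x-x'\|+\|y-y'\|$,
and call a subset of $\WX$ \emph{thin} if both its projections are thin.
A tame map $f$ determines a \emph{vertical} and a \emph{horizontal shear},
\[
 (x,y)\mapsto(x,\,y+f(x))
 \qquad\text{and}\qquad
 (x,y)\mapsto(x+f(y),\,y).
\]
These are homeomorphisms, and their inverses are the shears determined by $-f$.
Let $\HH$ be the group generated by all shears.
By (T1) and (T2), a shear is uniformly continuous on thin sets
and maps thin sets to thin sets.
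So every element of $\HH$ has these two properties.

The following lemma supplies one step of a back-and-forth construction.

\begin{Lemma}\label{l:step}
 Let $P\subseteq\WX$ be finite and let $z\in\WX\setminus P$.
 Let $E\subseteq\WX$ be dense, let $B\subseteq\WX$ be thin,
 and let $\varepsilon>0$.
 Then there is $g\in\HH$ that fixes $P$ pointwise, satisfies $g(z)\in E$,
 and is such that $g$ and $g^{-1}$ move no point of $B$
 by more than $\varepsilon$.
\end{Lemma}

\begin{Proof}
 For a finite set $F\subseteq T$ write
 $K_\theta:=\{x\in\WG:\delta_s(x)\le\theta \text{ for all } s\notin F\}$.
 Choose $F$ and $\theta<\frac14$ with $B\subseteq K_\theta\times K_\theta$.
 Choose $\eta>0$ such that $6\eta\le\varepsilon$ and
 $\theta':=\theta+6\eta<\frac14$.
 Call a shear \emph{short} if its tame map $f$ satisfies $\|f(x)\|\le\eta$
 on the thin set $K_{\theta'}$.
 The inverse of a short shear is short.
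 Since $\delta\le\|\cdot\|$, a point of $B$ stays in
 $K_{\theta'}\times K_{\theta'}$ while up to six short shears are applied to it.
 So it is moved by at most $\varepsilon$.
 By Proposition~\ref{p:interpolation}, the tame map of a short shear can be
 prescribed on any finite set, as long as the norms of the prescribed values
 add up to at most $\eta$.

 Put $Q:=P\cup\{z\}$.
 For each second coordinate $y$ of a point of $Q$ we choose a small
 $v_y\in\WG$, in such a way that the elements $x+v_y$ with $(x,y)\in Q$
 are pairwise distinct.
 This can be done one $y$ at a time, because each choice has to avoid
 only a finite set and $\WG$ has no isolated points.
 We obtain a short horizontal shear $\sigma_1$ such that the points of
 $\sigma_1[Q]$ have distinct first coordinates.
 In the same way we find a short vertical shear $\sigma_2$ that makes the
 second coordinates distinct as well.
 Let $\Phi:=\sigma_2\sigma_1$ and $(x,y):=\Phi(z)$.

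 The set $\Phi[E]$ is dense.
 So it contains a point $(x',y')$ at distance at most $\eta$ from $(x,y)$
 such that $y'$ is not the second coordinate of a point of $\Phi[P]$.
 There is a short vertical shear $\sigma_3$ that fixes $\Phi[P]$ pointwise
 and sends $(x,y)$ to $(x,y')$.
 There is also a short horizontal shear $\sigma_4$ that fixes $\Phi[P]$
 pointwise and sends $(x,y')$ to $(x',y')$.
 Then $g:=\Phi^{-1}\sigma_4\sigma_3\Phi$ fixes $P$ pointwise
 and maps $z$ into $E$.
 Both $g$ and $g^{-1}$ are products of six short shears.
\end{Proof}

\begin{Proposition}\label{p:CDH}
 The space $\WX$ is countable dense homogeneous.
\end{Proposition}

\begin{Proof}
 Let $D=\{z_0,z_1,\dotsc\}$ and $D'=\{z'_0,z'_1,\dotsc\}$ be dense in $\WX$.
 With $B_n$ as in \eqref{eq:Bn}, put $V_n:=B_n\times B_n$.
 We construct $h_n\in\HH$ and increasing finite sets $P_n\subseteq D$ such that
 \begin{itemize}
 \item[(i)] $h_n[P_n]\subseteq D'$, and $h_{n+1}$ agrees with $h_n$ on $P_n$;
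 \item[(ii)] $z_i\in P_{2i+1}$ and $z'_i\in h_{2i+2}[P_{2i+2}]$;
 \item[(iii)] $d(h_{n+1}(u),h_n(u))\le2^{-n}$ and
   $d(h_{n+1}^{-1}(u),h_n^{-1}(u))\le2^{-n}$ for all $u\in V_n$.
 \end{itemize}
 Start with the identity $h_0$ and $P_0:=\emptyset$.

 Suppose that $h_n$ and $P_n$ are given.
 The set of points at distance at most $\frac1{16}$ from $V_n$ is thin,
 so $h_n^{-1}$ is uniformly continuous on it.
 Hence there is a positive $\varepsilon\le\min\{2^{-n},\frac1{16}\}$
 such that $d(h_n^{-1}(u),h_n^{-1}(u'))\le2^{-n}$ whenever $u\in V_n$
 and $d(u,u')\le\varepsilon$.
 We use Lemma~\ref{l:step} with this $\varepsilon$, with $P:=h_n[P_n]$,
 and with the thin set $B:=V_n\cup h_n[V_n]$.
 \begin{itemize}
 \item[(a)] Let $n=2i$.
  If $z_i\in P_n$, we change nothing.
  Otherwise we apply the lemma to $z:=h_n(z_i)$ and $E:=D'$, and put
  $h_{n+1}:=g\,h_n$ and $P_{n+1}:=P_n\cup\{z_i\}$.
 \item[(b)] Let $n=2i+1$.
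  If $z'_i\in h_n[P_n]$, we change nothing.
  Otherwise we apply the lemma to $z:=z'_i$ and $E:=h_n[D]$, and put
  $h_{n+1}:=g^{-1}h_n$ and $P_{n+1}:=P_n\cup\{h_n^{-1}(g(z'_i))\}$.
 \end{itemize}
 In both cases (i) and (ii) are maintained,
 and (iii) holds by the choice of $\varepsilon$.

 The sets $V_n$ form an increasing open cover of the complete space $\WX$.
 By (iii), the sequences $(h_n)_n$ and $(h_n^{-1})_n$ converge
 locally uniformly to continuous maps $h$ and $h'$.
 Since $h_n(u)\to h(u)$, locally uniform convergence gives
 \[
  h'(h(u))=\lim_{n\to\infty}h_n^{-1}(h_n(u))=u .
 \]
 Likewise $h(h'(u))=u$.
 So $h$ is a homeomorphism.
 It agrees with $h_n$ on $P_n$, and therefore $h[D]=D'$ by (i) and (ii).
\end{Proof}

Lemmas~\ref{l:Polish} and~\ref{l:local} together with
Propositions~\ref{p:connected} and~\ref{p:CDH}
now answer the question of Fitzpatrick and Zhou.

\begin{Theorem}\label{th:main}
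 The abelian Polish group $\WG$ is connected and countable dense homogeneous,
 but it is not locally connected.
 It has a totally separated neighbourhood of zero
 and contains no non-degenerate continuum.
\end{Theorem}

In particular, the hypothesis on quasi-components in van Mill's theorem
cannot be dropped, even for Polish groups.


\section{An application to subsets of Euclidean space}
\label{sec:dim}

One might hope to rescue a positive answer by assuming finite dimension.
We show that $\WG$ already has the least dimension possible
for a connected space with more than one point.
The first half of the proof codes countably many lower semicontinuous functions
by their sum.
This device is familiar from the theory of almost zero-dimensional spaces
\cite{AD,OT}, and it also underlies the description of convergence in $\ell_1$
in \cite[Lemma~2.1]{Sch}.

\begin{Proposition}\label{p:dim}
 The group $\WG$ has dimension one.
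\end{Proposition}

\begin{Proof}
 Connectedness gives $\dim\WG\ge1$.
 As $\WG$ is covered by countably many translates of the open set $O$,
 it suffices to show $\dim O\le1$.

 Let $Z:=\prod_{s\in T}M_s$ with discrete factors.
 By the proof of Lemma~\ref{l:local}, the map
 $\rho:=(\rho_s)_s\colon O\to Z$ is a continuous injection,
 and $R_s(x):=(\rho_{sk}(x))_k$ is an element of $\mathsf{c}$ with limit $x(s)$.
 For $x,x'\in O$ we have
 \begin{equation}\label{eq:round}
  \big|\big(\rho_{sk}(x)-\rho_{sk}(x')\big)-\big(x(sk)-x'(sk)\big)\big|
  \le2^{-k}.
 \end{equation}
 Since each $\rho_{sk}$ is locally constant, it follows that
 $R_s\colon O\to\mathsf{c}$ is continuous.
 Let $\tau$ be the topology on $O$ generated by $\rho$ and the maps $R_s$.
 It is separable, metrisable, and coarser than the topology of $\WG$.
 Every coordinate $x\mapsto x(s)=\lim R_s(x)$ is $\tau$-continuous.
 Together with \eqref{eq:round}, this shows that the sets
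 $\{x\in O:p_s(x-z)<\varepsilon\}$ are $\tau$-neighbourhoods of $z\in O$.

 Enumerate as $\varphi_0,\varphi_1,\dotsc$ the functions
 $x\mapsto\min\{1,\|R_s(x)-b\|_\infty\}$, where $s\in T$
 and $b$ ranges over a countable dense subset of $\mathsf{c}$.
 They generate $\tau$ together with $\rho$.
 Each of them is lower semicontinuous for the topology induced
 by $\rho$ alone.
 Put $\varphi:=\sum_i2^{-i}\varphi_i$, and suppose that
 $\rho(x_n)\to\rho(x)$ and $\varphi(x_n)\to\varphi(x)$.
 Both $2^{-i}\varphi_i$ and $\varphi-2^{-i}\varphi_i$ are lower semicontinuous
 for the topology induced by $\rho$, so $\varphi_i(x_n)\to\varphi_i(x)$
 for every $i$.
 Hence $(\rho,\varphi)$ embeds $(O,\tau)$ into $Z\times\IR$.
 Consequently the two sets $\varphi^{-1}[\IQ]$ and
 $\varphi^{-1}[\IR\setminus\IQ]$ are zero-dimensional with respect to $\tau$.

 Let $Y$ be one of these sets.
 We claim that $Y$ is also zero-dimensional as a subspace of $\WG$.
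 Fix $z\in Y$ and $\varepsilon>0$.
 The function $x\mapsto\delta_s(x-z)$ is $\tau$-continuous, and disjoint closed
 sets in a zero-dimensional separable metrisable space are separated
 by a clopen set.
 So for every $s\in T$ there is a $\tau$-clopen subset $C_s$ of $Y$ with
 \[
  \{x\in Y:\delta_s(x-z)\ge\varepsilon\}
  \subseteq C_s\subseteq
  \{x\in Y:\delta_s(x-z)>\varepsilon/2\}.
 \]
 For $x_0\in Y$, condition (G2) applied to $x_0-z$ shows that the neighbourhood
 $\{x:\delta(x-x_0)<\varepsilon/4\}$ misses almost all $C_s$.
 Thus $(C_s)_s$ is locally finite in the topology of $\WG$.
 It follows that $Y\setminus\bigcup_sC_s$ is a clopen neighbourhood of $z$
 in $Y$ on which $\delta(x-z)\le\varepsilon$.
 By intersecting it with $\tau$-clopen neighbourhoods of $z$,
 we can also make any finite number of the quantities $p_s(x-z)$
 smaller than $\varepsilon$.
 This proves the claim.

 So $O$ is the union of two zero-dimensional subspaces,
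 and $\dim O\le1$ by the addition theorem \cite{Eng}.
\end{Proof}

Every one-dimensional separable metrisable space embeds into $\IR^3$
by the Menger--N\"obeling theorem \cite{Eng},
and a completely metrisable subspace of $\IR^3$ is a $G_\delta$-set.
Theorem~\ref{th:main} therefore yields:

\begin{Corollary}
 There is a connected, one-dimensional, countable dense homogeneous
 $G_\delta$-subset of $\IR^3$ that is locally connected at none of its points.
\end{Corollary}

We do not know whether such a set exists in the plane.


\end{document}
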